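# Splitting the domination polynomial without adding edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotek, Preen, Simon, Tittmann and Trinks expressed the domination polynomial of a graph with a $k$-vertex separator through $3^k$ modifications of each side. These modifications require new pendant edges, and the authors asked whether adding edges can be avoided. We prove that it can. We give a splitting formula with a fixed coefficient matrix that uses only minors of the two sides. If the separator induces a graph without isolated vertices, it needs fewer than $3^k$ graphs (for a clique, $2^{k+1}-1$), and this number is optimal. We also give a formula that uses only subgraphs, together with exponential lower bounds for all local formulas of that kind. Finally, we obtain an eight-term deletion–contraction recurrence.

## 1. Introduction

Graphs are finite and simple, and parallel edges are suppressed after a contraction. The domination polynomial is $D(G)=\sum_W x^{|W|}$, summed over the dominating sets $W$ of $G$. The null graph has $D=1$. Linear algebra is over $\mathbb K=\mathbb C(x)$.

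### Previous results

Let $G=G_1\cup G_2$, where $G_1,G_2$ are edge-disjoint and share a set $X$ of $k$ vertices. The Splitting Formula Theorem of Kotek, Preen, Simon, Tittmann and Trinks [1, Theorem 5.14] states that
$$D(G)=\mathbf d_X(G_1)^T\,\mathbf M_X^{-1}\,\mathbf d_X(G_2).$$
Here $\mathbf M_X$ is a fixed matrix of order $3^k$. The vector $\mathbf d_X(G_j)$ lists the domination polynomials of the graphs obtained by keeping, deleting, or attaching a new leaf to each vertex of $X$. Open Problem 2 of [1] asks for a formula of this kind that avoids adding edges.

The same paper proves a nine-term recurrence for arbitrary graphs. It uses the *vertex contraction* $G/v$, which deletes $v$ and makes its neighbourhood a clique. The paper also shows that there is no recurrence in just $G-uv$, $G/uv$ and $G-u-v$, and its Open Problem 1 asks for a simpler general recurrence.

The closest later results are these.

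- Kotek, Preen and Tittmann [3] gave a recurrence in induced subgraphs, with one term for each connected vertex set containing a given vertex. Ok and Tittmann [4] gave similar global expansions for the bipartition polynomial.
- Preen and Murray [5] gave a recurrence for a bivariate extension when $N[v]\subseteq N[u]$. They also gave cut-vertex formulas, which use conditional polynomials or vertex contraction.
- Mertens [6] computed $D$ for grids and cylinders by transfer matrices with $O((1+\sqrt2)^k)$ states. These states index conditional generating functions rather than domination polynomials of graphs.

To my knowledge, the general splitting formula of [1] has not been improved and Open Problem 2 has remained open.

### New results

Let $F$ be a graph on a set $X$ of $k\ge1$ vertices. An *$F$-graph* is a graph $H$ with $X\subseteq V(H)$ and $H[X]=F$. Let $i(F)$ be the number of isolated vertices of $F$, and put
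$$r(F)=\sum_{A\subseteq X}2^{c(F[A])},$$
where $c$ counts components. Then $r(F)\le3^k$, with equality only when $F$ is edgeless. For example, $r(K_k)=2^{k+1}-1$. For paths and cycles, $r(F)$ is the number of states in [6].

**Theorem 1 (minors suffice).** *For every $F$ there is an explicit finite list of operations, each acting within distance two of $X$ and sending an $F$-graph $H$ to a minor of $H$. The vector $\mathbf m_F(H)$ of domination polynomials of these minors has the following properties.*

*(a) For all graphs $F_1,F_2$ on $X$ there is a matrix $C$ over $\mathbb Q(x)$, of rank $r(F_1\cup F_2)$, such that*
$$D(G_1\cup G_2)=\mathbf m_{F_1}(G_1)^T\,C\,\mathbf m_{F_2}(G_2)$$
*whenever $G_j$ is an $F_j$-graph and $V(G_1)\cap V(G_2)=X$.*

*(b) At most $2^{i(F)}r(F)\le 6^k$ different minors occur in $\mathbf m_F(H)$.*

*(c) If $i(F)=0$, the list has length exactly $r(F)$. If in addition $F$ is connected, all but one of the minors are spanning subgraphs.*

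Part (a) covers every splitting considered in [1]. It also allows both sides to be induced subgraphs of $G$, so that $F_1=F_2=G[X]$. If $G[X]$ has no isolated vertices, $C$ is then an invertible matrix of order $r(G[X])<3^k$.

To state optimality we define a broad class of formulas. A *splitting rule* for $F$ assigns to each $F$-graph $H$ minors $H_1,\dots,H_n$ such that, for every $F$-graph $G'$ with $V(G')\cap V(H)=X$,
$$D(H\cup G')=\sum_{i=1}^n c_iD(H_i)\qquad(c_i\in\mathbb K).$$
We call $n$ the *width* of the rule at $H$. The *ball* of radius $\rho$ is the labelled subgraph of $H$ induced by the vertices within distance $\rho$ of $X$. The rule is *local* if, for some $\rho$,

- all deletions and contractions take place in this ball, and
- these operations and the coefficients $c_i$ depend on $H$ only through this ball.

The radius is arbitrary, and the coefficients may depend on $G'$ in any way. Some restriction on their dependence on $H$ is needed, since otherwise width one is trivially possible. Theorem 1 gives a local rule with $\rho=2$.

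**Theorem 2 (optimality).** *Every local rule for $F$ has width at least $r(F)$ at some $F$-graph. A local rule whose width never exceeds $r(F)$ exists if and only if $F$ has no isolated vertices.*

Under the strictest reading of Open Problem 2, contraction should be forbidden as well. The answer is still positive, but the formula can no longer have bounded size. Let $m(H)$ be the number of edges between $X$ and $V(H)\setminus X$.

**Theorem 3 (subgraphs).**

*(a) Whenever $V(G_1)\cap V(G_2)=X$, the polynomial $D(G_1\cup G_2)$ is an explicit bilinear form in the domination polynomials of at most $4^k2^{m(G_j)}$ subgraphs of $G_j$, for $j=1,2$. This gives a local rule with $\rho=2$.*

*Now fix any local rule for $F$ that uses only subgraphs.*

*(b) If $F$ is edgeless, then for all positive integers $(d_v)_{v\in X}$ there is an $F$-graph $H$ with $\deg v=d_v$ for $v\in X$ at which the width is at least $2^{m(H)}$.*

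*(c) For every $F$ and every $d\ge1$, there is an $F$-graph in which each vertex of $X$ has $d$ neighbours outside $X$ and at which the width is at least $2^{d/2}-2$.*

Thus at a cut vertex with $d$ neighbours on one side, six minors of that side suffice, while the optimal number of subgraphs lies between $2^d$ and $4\cdot2^d$. By (c), the single contraction in Theorem 1(c) cannot be replaced by any bounded number of local deletion operations.

The same method answers Open Problem 1.

**Theorem 4 (recurrences).** *Let $uv$ be an edge of $G$. Put $H=G/uv$, call its merged vertex $v$, and set*
$$R=D(G-u)+D(G-v)-xD(G-u-v)+(x-1)D(H).$$
*Then*
$$D(G)=R+x\big[D(H/v)+D(H-N_H[v])\big].\tag{1}$$
*If $w$ is a neighbour of $v$ in $H$, let $H\langle w\rangle$ be obtained from $H$ by deleting all edges at $w$ except $vw$. Then also*
$$D(G)=R+D(H\langle w\rangle)+x\big[D(H/vw)-D(H-w)-D(H-v-w)\big].\tag{2}$$

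Recurrence (1) has six terms instead of nine. Recurrence (2) has eight terms, all minors of $G$, and applies whenever $G$ has a component with at least three vertices. Both have polynomial coefficients and involve only graphs with fewer vertices than $G$.

## 2. A three-colour expansion

Let $\Sigma=\{0,+,-\}$, in this order, with weights
$$\lambda(0)=1,\qquad\lambda(+)=x,\qquad\lambda(-)=-1.$$
Two colours are *compatible* unless one is $+$ and the other is $-$. A *colouring* of $H$ is a map $V(H)\to\Sigma$ giving compatible colours to adjacent vertices. Its weight $\lambda$ is the product of the weights of the colours of its vertices.

Let $\Omega(H)$ be the set of colourings. The *support* of a colouring is the set of vertices with nonzero colour. Choosing a colouring amounts to choosing its support and one sign for each component of the subgraph induced on it. Hence $|\Omega(F)|=r(F)$.

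Our starting point is
$$D(H)=\sum_{W\subseteq V(H)}x^{|W|}\sum_{U\subseteq V(H)\setminus N[W]}(-1)^{|U|}=\sum_{\sigma\in\Omega(H)}\lambda(\sigma).\tag{3}$$
The inner sum is $1$ if $W$ is dominating and $0$ otherwise. For the second equality, colour $W$ with $+$ and $U$ with $-$. This is the inclusion–exclusion formula of Dohmen and Tittmann [2] (see also [3]), written as a Widom–Rowlinson partition function. Deleting a vertex has the same effect as forcing its colour to be $0$.

For $Y\subseteq V(H)$ and $\tau\in\Sigma^Y$, let $Z_\tau(H)$ be the total weight of the colourings extending $\tau$. For $G_1,G_2$ as in Theorem 1(a), equation (3) gives
$$D(G_1\cup G_2)=\sum_{\sigma\in\Omega(F_1\cup F_2)}\frac{Z_\sigma(G_1)Z_\sigma(G_2)}{\lambda(\sigma)}.\tag{4}$$
It remains to express the $Z_\sigma(H)$ through domination polynomials of minors or subgraphs of $H$. We record two tools.

**Pendant paths.** For $a\in\{0,1,2\}^Y$, let $H^{(a)}$ be obtained by attaching a new path with $a(v)$ edges at each $v\in Y$. Summing over the colours of the new vertices gives
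$$D(H^{(a)})=\sum_{\tau\in\Sigma^Y}(P^{\otimes Y})_{a,\tau}Z_\tau(H),\qquad
P=\begin{pmatrix}1&1&1\\x&1+x&0\\x^2+2x&x^2+2x&x\end{pmatrix}.\tag{5}$$
Here $\det P=-x(1+x)\neq0$. Likewise $Z_\sigma(F^{(a)})=\lambda(\sigma)(P^{\otimes X})_{a,\sigma}$ for $\sigma\in\Omega(F)$. So the vectors
$$\mathbf z_F(H)=(Z_\sigma(H))_{\sigma\in\Omega(F)}$$
span $\mathbb K^{\Omega(F)}$ as $H$ ranges over the $F$-graphs.

By (4), the matrix $(D(G_1\cup G_2))$ indexed by pairs of $F$-graphs therefore has rank $r(F)$. So no bilinear formula with a fixed matrix can use vectors of length less than $r(F)$, whatever operations it allows. This is a standard connection-matrix argument; compare [7].

**Triangular families.** For variables $(y_j)_{j\in I}$ and $S\subseteq I$, write
$$y^S=\prod_{j\in S}y_j,\qquad \bar y^S=\prod_{j\in S}(1-y_j),\qquad g_S=1+xy^S-\bar y^S.$$
Call a family $(Q_S)_{S\subseteq I}$ *triangular* if each $Q_S$ is multilinear, involves only the variables in $S$, and has nonzero coefficient at $y^S$. Such a family is a basis of the multilinear polynomials, and hence of the functions on $\{0,1\}^I$. The family $(g_S)$ is triangular: $g_\varnothing=x$, and for $S\ne\varnothing$ the coefficient of $y^S$ in $g_S$ is $x-(-1)^{|S|}$.

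## 3. Identities at one vertex

Fix a graph $H$, a set $Y\subseteq V(H)$, a map $\tau\in\Sigma^Y$, and a vertex $v\notin Y$ with no neighbour in $Y$. Abbreviate $Z_\tau$ to $Z$. When $Y=\varnothing$, we have $Z=D$.

For $s\in\Sigma$, let $z_s(H)$ be the total weight of the colourings of $H-v$ that extend $\tau$ and give every neighbour of $v$ a colour compatible with $s$. Thus $\lambda(s)z_s(H)$ is the contribution to $Z(H)$ of the colourings in which $v$ has colour $s$. Put
$$t(H)=z_+(H)+z_-(H),\qquad \delta(H)=Z(H)-Z(H-v)=xz_+(H)-z_-(H).$$
Then
$$z_0=Z(H-v),\qquad z_+=\frac{t+\delta}{1+x},\qquad z_-=\frac{xt-\delta}{1+x}.\tag{6}$$
So only $t$ remains to be found. Let $H^\bullet$ be $H$ with a new leaf attached at $v$. The second row of $P$ gives $Z(H^\bullet)=xz_0+x(1+x)z_+$, that is,
$$x\,t(H)=Z(H^\bullet)-xZ(H).\tag{7}$$
This is the role of the added edges in [1]. The next two lemmas avoid them by using a deleted neighbour of $v$ as the leaf.

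**Lemma 5.** *For every neighbour $w$ of $v$,*
$$x\,t(H)=Z(H\langle w\rangle)+x\big[Z(H/vw)-Z(H-w)-Z(H-v-w)\big].\tag{8}$$

*Proof.* Call the merged vertex of $H/vw$ again $v$. If $s\in\{+,-\}$, a colour compatible with $s$ is either $0$ or $s$. Splitting according to the colour of $w$ gives
$$z_s(H)=z_s(H-w)+\lambda(s)z_s(H/vw).$$
Adding the two equations yields
$$t(H)=t(H-w)+\delta(H/vw)=t(H-w)+Z(H/vw)-Z(H-v-w).$$
There is an isomorphism $(H-w)^\bullet\cong H\langle w\rangle$ fixing $Y$. So (7) gives $x\,t(H-w)=Z(H\langle w\rangle)-xZ(H-w)$, and (8) follows. ∎

**Lemma 6.** *Let $d=\deg v$. There are at most $4\cdot2^d$ subgraphs $H'$ of $H$, all containing $Y$, such that $z_0(H),z_+(H),z_-(H)$ are linear combinations of the $Z(H')$. The subgraphs do not depend on $\tau$, and the coefficients depend only on $d$. Only vertices of $N[v]$ and edges incident with them are deleted.*

*Proof.* If $d=0$, then $z_s(H)=Z(H-v)$ for all $s$. Assume $d\ge1$ and put $N=N(v)$. For $S\subseteq N$, let $H|_S$ be obtained by deleting the edges from $v$ to $N\setminus S$. Let $E_s$ be the total weight of the colourings of $H-v$ that extend $\tau$ and give all of $N$ the colour $s$. For $s\in\{+,-\}$ we have
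$$\sum_{S\subseteq N}(-1)^{|S|}z_s(H|_S)=E_{-s},\qquad
\sum_{S\subseteq N}(-1)^{|S|}z_s(H-S)=E_s.$$
Indeed, with brackets denoting indicators, the two sums count a colouring $\sigma$ of $H-v$ with the respective multiplicities
$$\prod_{u\in N}\big(1-[\sigma(u)\ne-s]\big),\qquad\prod_{u\in N}\big([\sigma(u)\ne-s]-[\sigma(u)=0]\big).$$

Now $z_0(H|_S)$ does not depend on $S$, and $xz_--z_+=(x-1)t-\delta$. Therefore
$$\sum_{S\subseteq N}(-1)^{|S|}Z(H|_S)=xE_--E_+=\sum_{S\subseteq N}(-1)^{|S|}\big[(x-1)t(H-S)-\delta(H-S)\big].$$
Solve this for $t(H)$, which appears in the term $S=\varnothing$. For $S\neq\varnothing$, evaluate $t(H-S)$ by (7). The graph $(H-S)^\bullet$ can be realised as a subgraph of $H$, with any vertex of $S$ as the leaf. Finally apply (6).

The graphs used are $H|_S$, $H-S$ and $H-S-v$ for $S\subseteq N$, and $(H-S)^\bullet$ for $S\ne\varnothing$. ∎

**Proof of Theorem 3(a).** Let $H$ be an $F$-graph. Delete the edges of $F$. This does not change $Z_\sigma(H)$ for $\sigma\in\Omega(F)$, and it makes $X$ independent. Let $d_v$ be the resulting degree of $v\in X$.

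Apply Lemma 6 to the vertices of $X$ in turn, with $Y$ the set of those still to be treated. Degrees never increase. So all the $Z_\sigma(H)$ are expressed through the domination polynomials of one family of at most $\prod_v(4\cdot2^{d_v})=4^k2^{m(H)}$ subgraphs. The construction depends only on the ball of radius two. Substitute the result into (4). ∎

**Proof of Theorem 4.** Take $Y=\varnothing$. The colourings of $G$ in which $u$ or $v$ has colour $0$ have total weight $D(G-u)+D(G-v)-D(G-u-v)$. In every other colouring, $u$ and $v$ have the same nonzero colour. These colourings have total weight
$$x^2z_+(H)+z_-(H)=(x-1)\delta(H)+x\,t(H).$$
Since $\delta(H)=D(H)-D(G-u-v)$, we obtain $D(G)=R+x\,t(H)$. Lemma 5 now gives (2).

The colourings of $H/v$ are the colourings of $H-v$ in which $N_H(v)$ avoids $+$ or avoids $-$. Those avoiding both have total weight $D(H-N_H[v])$. Hence $t(H)=D(H/v)+D(H-N_H[v])$, which gives (1). ∎

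## 4. Proof of Theorem 1

We construct the operations together with a matrix $L_F$ over $\mathbb Q(x)$, depending only on $F$, such that
$$\mathbf z_F(H)=L_F\,\mathbf m_F(H)\quad\text{for every $F$-graph }H.\tag{9}$$
This implies (a). The vectors $\mathbf z_F(H)$ span $\mathbb K^{\Omega(F)}$, so $L_F$ has full row rank. Substituting (9) into the bilinear form (4) therefore preserves its rank $r(F_1\cup F_2)$.

We use induction on $i(F)$. For this purpose we allow $X=\varnothing$, with $r(F)=1$ and $\mathbf m_F(H)=(D(H))$.

### The case $i(F)=0$

The operations are indexed by the $r(F)$ pairs $(A,\mathcal S)$, where $A\subseteq X$ and $\mathcal S$ is a set of components of $F[A]$.

Call a component $K$ of $F[A]$ *open* if an edge of $F$ joins it to $X\setminus A$, and fix such an edge $e_K$. Otherwise call $K$ *closed*. A closed component is a component of $F$, so it contains an edge, and we fix one as $e_K$.

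Define $H_{A,\mathcal S}$ in two steps.

1. Delete every edge of $H$ incident with $X\setminus A$, except the edges $e_K$ with $K\in\mathcal S$ open.
2. Contract $e_K$ for every closed $K\in\mathcal S$.

We compute $D(H_{A,\mathcal S})$ from (3). In this graph each $u\in X\setminus A$ has a set of neighbours $N_u\subseteq A$. Given the colours $\sigma$ on $A$, summing over the colour of $u$ gives the factor
$$\gamma_u(\sigma)=1+x\,[\sigma\text{ avoids }-\text{ on }N_u]-[\sigma\text{ avoids }+\text{ on }N_u].$$
Contracting $e_K=ab$ has the effect of inserting the factor
$$\kappa_K(\sigma)=[\sigma(a)=\sigma(b)]\,/\,\lambda(\sigma(a)).$$
What remains is a sum over the colourings of $H-(X\setminus A)$. These correspond to the colourings of $H$ that are $0$ on $X\setminus A$. Hence $\mathbf m_F(H)=M\mathbf z_F(H)$, where
$$M_{(A,\mathcal S),\sigma}=[\operatorname{supp}\sigma\subseteq A]\prod_{u\in X\setminus A}\gamma_u(\sigma)\prod_{K\in\mathcal S\text{ closed}}\kappa_K(\sigma).$$
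The square matrix $M$ depends only on $F$. It is block triangular when rows are grouped by $A$ and columns by support.

Consider the diagonal block belonging to $A$. Encode a colouring with support $A$ by setting $y_K=1$ if the component $K$ has colour $+$, and $y_K=0$ if it has colour $-$. Let $\mathcal S_u$ be the set of open $K\in\mathcal S$ for which $e_K$ ends at $u$. Row $\mathcal S$ of the block is then the function
$$Q_{\mathcal S}(y)=\prod_{u\in X\setminus A}g_{\mathcal S_u}\ \prod_{K\in\mathcal S\text{ closed}}\Big(\frac{1+x}{x}\,y_K-1\Big).$$
The factors use disjoint sets of variables whose union is $\mathcal S$, and each has nonzero top coefficient. So $(Q_{\mathcal S})$ is a triangular family, and the block is invertible. Thus (9) holds with $L_F=M^{-1}$.

If $F$ is connected, a closed component occurs only for $A=X$, so exactly one operation uses a contraction. This proves (c), and (b) in this case.

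### The case $i(F)>0$

Fix an isolated vertex $v$ of $F$ and put $Y=X\setminus\{v\}$. Then $v$ has no neighbour in $Y$. Consider the seven graphs
$$H,\quad H-v,\quad H\langle w\rangle,\quad H/vw,\quad H-w,\quad H-v-w,\quad H^\circ,$$
with the following conventions.

- If $v$ has a neighbour in $H$, let $w$ be the one with least label, and put $H^\circ=H$.
- If $v$ is isolated in $H$, interpret each of the four graphs involving $w$ as $H$, and put $H^\circ=H-v$.

All seven are minors of $H$ and are $(F-v)$-graphs. At most six of them are different. In both cases, for every $\tau\in\Sigma^Y$,
$$x\,t(H)=Z(H\langle w\rangle)+x\big[Z(H/vw)-Z(H-w)-Z(H-v-w)\big]+\beta\big[Z(H)-Z(H^\circ)\big],$$
where $\beta=x(x+1)/(x-1)$. In the first case this is Lemma 5. In the second, $Z(H)=xz_0$ and $t(H)=2z_0$, and the right side equals $\big(x-x^2+x(x+1)\big)z_0=2xz_0$.

By (6), each entry of $\mathbf z_F(H)$ is therefore a fixed linear combination of entries of the vectors $\mathbf z_{F-v}$ of these seven graphs. Define $\mathbf m_F(H)$ by concatenating their vectors $\mathbf m_{F-v}$. Then (9) follows by induction. Since $r(F)=3r(F-v)$, the number of different minors is at most
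$$6\cdot2^{i(F)-1}r(F-v)=2^{i(F)}r(F).$$

Throughout the construction, each contracted edge comes from an edge of $H$ incident with $X$. Each deleted vertex comes from $N[X]$, and each deleted edge has an end there. So all operations lie in, and are determined by, the ball of radius two. ∎

**Example.** Let $X=\{v\}$, where $v$ has a neighbour on each side. Put $\delta_j=D(G_j)-D(G_j-v)$, and compute $t_j=t(G_j)$ from (8) with $Z=D$. Then
$$D(G_1\cup G_2)=D(G_1-v)D(G_2-v)+\frac{x(t_1+\delta_1)(t_2+\delta_2)-(xt_1-\delta_1)(xt_2-\delta_2)}{(1+x)^2}.$$

## 5. Proof of Theorem 2

Fix a local rule of radius $\rho$ and put $h=\rho+1$. A *test graph* $T$ consists of $F$ and vertex-disjoint trees $T_v$ rooted at the vertices $v\in X$, with all leaves at depth $h$. Here a leaf is a vertex without children. Let $L$ be the set of all leaves.

Let $J_1,\dots,J_n$ be the minors that the rule assigns to $T$. The leaves lie outside the ball, so they are neither deleted nor merged. Define functions on $\Sigma^L$ by
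$$f(J_i)(\tau)=Z_\tau(J_i),\qquad f_\sigma(T)(\tau)=Z_{\sigma\cup\tau}(T)\quad(\sigma\in\Sigma^X).$$

**Lemma 7.** *Every $f_\sigma(T)$ lies in the span of $f(J_1),\dots,f(J_n)$.*

*Proof.* For $a\in\{0,1,2\}^L$, the graph $T^{(a)}$ has the same ball as $T$. So the rule assigns to it the minors $J_i^{(a)}$. For $b\in\{0,1,2\}^X$ it follows that
$$D(T^{(a)}\cup F^{(b)})=\sum_i c_{i,b}\,D(J_i^{(a)}),$$
with coefficients independent of $a$. Expand both sides by (5) and invert $P^{\otimes L}$. This gives
$$\sum_\sigma(P^{\otimes X})_{b,\sigma}f_\sigma(T)=\sum_ic_{i,b}f(J_i).$$
Now invert $P^{\otimes X}$. ∎

Let each $T_v$ be a path with $2h$ edges, rooted at its midpoint. Put
$$\Lambda=\operatorname{diag}(1,x,-1),\qquad B=\begin{pmatrix}1&x&-1\\1&x&0\\1&0&-1\end{pmatrix}.$$
Both matrices are invertible, since $\det B=x$. The colourings of a path with $\ell$ edges and end colours $s,s'$ have total weight $(\Lambda B^\ell)_{s,s'}$. With $e_0,e_+,e_-$ the standard basis vectors, we get
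$$f_\sigma(T)=\bigotimes_{v\in X}\Lambda B^he_{\sigma(v)}e_{\sigma(v)}^TB^h\qquad(\sigma\in\Omega(F)).$$
These $r(F)$ functions are linearly independent, so $n\ge r(F)$ by Lemma 7. If $i(F)=0$, Theorem 1 attains this bound.

Now let $v$ be isolated in $F$, and suppose that $n=r(F)$. We need the following fact.

> $(*)$ For $p\ge1$, the matrix $B^p$ is not diagonal, and none of its columns is a multiple of $e_0$.

For $p=1$ this is clear. The $+$ row of $B^2$ is $(1+x,\,x+x^2,\,-1)$, and $(a,b,c)B=(a+b+c,\ x(a+b),\ -a-c)$. By induction, for $p\ge2$ the entries of the $+$ row of $B^p$ have leading terms $x^{p-1},x^p,-x^{p-2}$. They are all nonzero, which proves $(*)$.

Since $n=r(F)$, the $f(J_i)$ form a basis of the span of the $f_\sigma(T)$. As $T_v$ is a component of $T$, this span is a tensor product whose factor at $T_v$ is the three-dimensional space
$$\mathcal W=\{\Lambda B^h\Delta B^h:\Delta\text{ diagonal}\}.$$
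Also $f(J_i)=\phi_i\otimes\psi_i\neq0$, where the $3\times3$ matrix $\phi_i$ comes from a minor of $T_v$. Hence the $\phi_i$ belong to $\mathcal W$ and span it. Write $\phi_i=\Lambda B^h\Delta B^h$. There are two cases.

*The two leaves lie in the same component of the minor.* Then the minor is a path with $\ell\le2h$ edges, and $\phi_i=\Lambda B^\ell$. So $B^{2h-\ell}=\Delta^{-1}$ is diagonal, and $(*)$ gives $\ell=2h$.

*The two leaves lie in different components.* These components are paths ending in the leaves, and one of them has $j\le h$ vertices. By symmetry, assume that its leaf indexes the rows. Then $\phi_i$ has rank one, with column space spanned by $\Lambda B^{j-1}(1,1,1)^T=\Lambda B^je_0$. So $\Delta$ is a multiple of some $e_se_s^T$, and $B^{h-j}e_s$ is a multiple of $e_0$. By $(*)$, $j=h$ and $s=0$.

Thus every $\phi_i$ is a multiple of $\Lambda B^{2h}$ or of $\Lambda B^he_0e_0^TB^h$. They cannot span $\mathcal W$, a contradiction. ∎

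## 6. Lower bounds for subgraphs

We prove Theorem 3(b) and (c). The main step shows that, in a tree of large degree, a short formula gains nothing from deletions far from the root.

### A sparsity inequality

For a multilinear polynomial $Q$ in $y_1,\dots,y_q$, let $\|Q\|$ be its number of nonzero coefficients, and put $\bar Q=Q(1-y_1,\dots,1-y_q)$. Call $Q$ *full* if the coefficient of $y_1\cdots y_q$ is nonzero. The next lemma is an elementary uncertainty principle for Möbius inversion; see [8] for related principles.

**Lemma 8.** *If $Q$ is full, then $\|Q\|\,\|\bar Q\|\ge2^q$.*

*Proof.* The case $q=0$ is trivial. Write $Q=y_qQ_1+Q_0$ and $Q_2=Q_0+Q_1$, so that $\bar Q=-y_q\bar Q_1+\bar Q_2$. Then
$$\|Q\|=\|Q_1\|+\|Q_0\|\ge\|Q_2\|,\qquad \|\bar Q\|=\|\bar Q_1\|+\|\bar Q_2\|\ge\|\bar Q_0\|.$$
It follows that, for both $j=0$ and $j=2$,
$$\|Q\|\,\|\bar Q\|\ge\|Q_1\|\,\|\bar Q_1\|+\|Q_j\|\,\|\bar Q_j\|.$$
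As polynomials in $q-1$ variables, $Q_1$ and at least one of $Q_0,Q_2$ are full. Apply induction. ∎

### Filters

Let $R$ be a tree with root $v$ and all leaves at the same depth. Depth zero is allowed, and then $v$ is the only leaf. A *piece* of $R$ is a subgraph containing all leaves.

For a piece $J$ and $s\in\Sigma$, define a function $f_s(J)$ on the assignments $\tau$ of colours to the leaves. Its value is the total weight of the colourings of $J$ that extend $\tau$ and give $v$ the colour $s$. If $v\notin J$, we regard $v$ as coloured $0$.

A *filter* for pieces $J_1,\dots,J_n$ is a linear map $\pi$ from the space of all functions of $\tau$ to $\mathbb K[y]$ such that
$$\big(\pi f_0(R),\ \pi f_+(R),\ \pi f_-(R)\big)=(0,\ y,\ 1-y),$$
and $\pi f_s(J_i)=0$ for all $s$ whenever $J_i\ne R$.

**Lemma 9.** *Let $v$ have children $u_1,\dots,u_d$, with subtrees $R_1,\dots,R_d$. Let $\pi_j$ be a filter, in the variable $y_j$, for $J_1\cap R_j,\dots,J_n\cap R_j$. Put $\Pi=\bigotimes_j\pi_j$. Then for $J\in\{R,J_1,\dots,J_n\}$,*
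$$\big(\Pi f_0(J),\Pi f_+(J),\Pi f_-(J)\big)=
\begin{cases}
(0,0,0)&\text{if }R_j\not\subseteq J\text{ for some }j,\\
(1,0,0)&\text{if }J=R-v,\\
(1,\ xy^S,\ -\bar y^S)&\text{otherwise},
\end{cases}$$
*where $S=\{j:vu_j\in E(J)\}$.*

*Proof.* If $v\in J$, then
$$f_s(J)=\lambda(s)\bigotimes_j\sum_{s'}f_{s'}(J\cap R_j).$$
Here $s'$ ranges over the colours compatible with $s$ when $j\in S$, and over all colours when $j\notin S$. If $v\notin J$, the same formula holds for $s=0$, and $f_\pm(J)=0$.

If $R_j\not\subseteq J$, then $\pi_j$ sends the $j$th factor to zero. Otherwise it sends that factor to $1$, $y_j$ or $1-y_j$, according as $s'$ ranges over $\Sigma$, $\{0,+\}$ or $\{0,-\}$. ∎

**Lemma 10.** *Suppose that every non-leaf vertex of $R$ has $q$ children, and $2^q>(n+2)^2$. Then any $n$ pieces of $R$ have a filter.*

*Proof.* We use induction on the depth. At depth zero, $R$ is the only piece and the three functions $f_s(R)$ form a basis, so a filter exists.

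At positive depth, induction supplies the map $\Pi$ of Lemma 9. Write $I=\{1,\dots,q\}$. Each $J_i\neq R$ in the third case of that lemma determines a proper subset $S_i$ of $I$. Let $U$ be the span of $1$ and all the corresponding $y^{S_i}$ and $\bar y^{S_i}$. Then $U$ contains $\Pi f_0(R)$ and every $\Pi f_s(J_i)$ with $J_i\ne R$.

We claim that $y^I$ and $\bar y^I$ are linearly independent modulo $U$. Otherwise there is an identity
$$\alpha y^I+c+\sum_i a_iy^{S_i}=\alpha'\bar y^I+\sum_i b_i\bar y^{S_i}$$
with $(\alpha,\alpha')\neq(0,0)$. Comparing coefficients of $y^I$ gives $\alpha=(-1)^q\alpha'$, so $\alpha\ne0$. The common value $Q$ of the two sides is therefore full. The left side shows $\|Q\|\le n+2$, and the right side shows $\|\bar Q\|\le n+1$. This contradicts Lemma 8.

Hence there is a linear map $\theta$ that vanishes on $U$ and sends $xy^I$ to $y$ and $-\bar y^I$ to $1-y$. The map $\theta\Pi$ is a filter. ∎

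### Proof of Theorem 3(b)

Put $m=\sum_vd_v$. Take the test graph $T$ in which each root $v$ has a set $N_v$ of $d_v$ children, and every other non-leaf vertex has $q=2m+3$ children. Suppose that the rule assigns to $T$ subgraphs $J_1,\dots,J_n$ with $n<2^m$.

Then $2^q>(n+2)^2$. So Lemma 10 gives filters for the subtrees at all children of the roots, with a separate variable for each child. Let $\Pi$ be the tensor product of all these filters.

Since $F$ is edgeless, Lemma 9 shows that each $\Pi f(J_i)$ is a scalar multiple, possibly zero, of one of the polynomials
$$\prod_{v\in X}g_{S_v},\qquad S_v\subseteq N_v.\tag{10}$$
(A deleted root contributes $1=g_\varnothing/x$.) These $2^m$ polynomials form a basis of the multilinear polynomials in the $m$ variables.

For $\sigma\in\{0,+\}^X$, Lemma 9 gives $\Pi f_\sigma(T)=\prod_{v:\sigma(v)=+}xy^{N_v}$. By Lemma 7, the span of the $\Pi f(J_i)$ therefore contains $\prod_v(1+y^{N_v})$.

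For nonempty $N$ we have $\sum_{S\subseteq N}(-1)^{|S|}g_S=x\bar y^N-y^N$. Consequently
$$1+y^N=\frac{g_\varnothing}{x}+\frac{1}{x^2-1}\Big(xg_N+\sum_{\varnothing\ne S\subseteq N}(-1)^{|S|}g_S\Big).$$
Every $g_S$ has nonzero coefficient here. So the expansion of $\prod_v(1+y^{N_v})$ uses all $2^m$ basis elements (10). This contradicts $n<2^m$. ∎

### Proof of Theorem 3(c)

Take the test graph $T$ in which every non-leaf vertex has $d$ children. Suppose that the rule assigns to it $n<2^{d/2}-2$ subgraphs $J_i$. By Lemma 10, each $T_v$ has a filter $\pi_v$, in a variable $y_v$, for the pieces $J_i\cap T_v$. Put $\pi=\bigotimes_v\pi_v$.

We have
$$f(J_i)=\sum_\sigma\ \bigotimes_{v\in X}f_{\sigma(v)}(J_i\cap T_v),$$
where $\sigma$ ranges over the colourings of the graph $(X,E(F)\cap E(J_i))$. If some $T_v$ is not contained in $J_i$, then $\pi f(J_i)=0$. Otherwise $\pi f(J_i)$ takes the value $1$ when all $y_v=1$, since only the constant colouring $+$ contributes. It also takes the value $1$ when all $y_v=0$, since only the constant colouring $-$ contributes.

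So every polynomial in the span of the $\pi f(J_i)$ takes equal values at these two points. For the constant colouring $\sigma=+$, the polynomial $\pi f_\sigma(T)=\prod_vy_v$ does not. This contradicts Lemma 7. ∎

## 7. What remains open

If $F$ has isolated vertices, our results place the optimal width of a local rule between $r(F)+1$ and $2^{i(F)}r(F)$. At a cut vertex it is therefore $4$, $5$ or $6$. We have not determined it. The bounds in Theorem 3(b) and (c) apply to local rules of every radius, but not to formulas whose subgraphs are chosen by inspecting the whole graph.

## References

1. T. Kotek, J. Preen, F. Simon, P. Tittmann, M. Trinks, *Recurrence relations and splitting formulas for the domination polynomial*, Electron. J. Combin. 19(3) (2012), P47; arXiv:1206.5926.
2. K. Dohmen, P. Tittmann, *Domination reliability*, Electron. J. Combin. 19(1) (2012), P15.
3. T. Kotek, J. Preen, P. Tittmann, *Subset-sum representations of domination polynomials*, Graphs Combin. 30 (2014); arXiv:1207.2430.
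4. S. Ok, P. Tittmann, *The bipartition polynomial of a graph: reconstruction, decomposition, and applications*, arXiv:1702.03546.
5. J. Preen, A. Murray, *Bivariate domination polynomial*, arXiv:1708.03890.
6. S. Mertens, *Domination polynomials of the grid, the cylinder, the torus, and the king graph*, arXiv:2408.08053.
7. L. Lovász, *The rank of connection matrices and the dimension of graph algebras*, European J. Combin. 27 (2006); arXiv:math/0408232.
8. M. K. Goh, *An uncertainty principle for Möbius inversion on posets*, arXiv:2302.02466.
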